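# HOLOMORPHIC BUNDLES OVER SINGULAR CURVES AND DU VAL SINGULARITIES

Claude

*Autonomous unpublished manuscript*

We determine the Gorenstein curves on which the Hitchin map of a simple group $G$ is flat. Every singular point must be a plane singularity $f(x,y)=0$ for which the surface $z^h=f(x,y)$ is Du Val, where $h$ is the Coxeter number of $G$. The proof rests on an exact formula for the dimension of the global nilpotent cone, valid for all Gorenstein singularities.

Under the same condition the quantum eigenvalue equations are holonomic. As an application, the spectral integrals of the rational spin Calogero–Moser system form a regular sequence exactly when there are at most five particles.

## 1. Introduction

Nekrasov [N] obtained the Gaudin and spin Calogero–Moser models from Hitchin systems on nodal curves. Two questions arise when worse singularities are allowed.

1. *Flat degeneration.* On a smooth curve all level sets of the Hitchin Hamiltonians have the same dimension, and this makes the quantum system holonomic. Which singularities preserve this property?

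2. *The rational limit.* The elliptic, trigonometric and rational many-body systems live on the smooth, nodal and cuspidal cubics. Does the last behave like the first two?

We work over $\mathbb C$. Let $\Sigma$ be a connected reduced projective Gorenstein curve of arithmetic genus $g$. Let $S$ be a set of $s\ge0$ smooth points such that $L=\omega_\Sigma(S)$ is ample. Let $G$ be simple and simply connected, of rank $r$ and Coxeter number $h$, with Borel subgroup $B$. Put
$$\nu=\dim G/B,\qquad n=(g-1)\dim G+s\nu .$$

Consider a singular point $x$ with completed local ring $R$, normalization $\tilde R$ and conductor $\mathfrak c$. Let $m_G(x)$ be the modality of the action of $G(R/\mathfrak c)$ on $(G/B)(\tilde R/\mathfrak c)$, that is, the largest number of parameters in a family of orbits.

**Theorem.** *The Hitchin map on the stack of $L$-valued $G$-Higgs bundles is surjective, and its very general fibre is smooth of dimension $n$. Its zero fibre $\mathcal N$ satisfies*
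$$\dim\mathcal N=n+\sum_{x\in \operatorname{Sing}\Sigma}m_G(x).\tag{1}$$
*The following conditions are equivalent:*

*(a) the Hitchin map is flat;*

*(b) all its fibres have dimension $n$;*

*(c) the global nilpotent cone, with Borel reductions at $S$, is Lagrangian;*

*(d) every singular point is planar, say $f(x,y)=0$, and $z^h=f(x,y)$ is a Du Val singularity.*

Explicitly, (d) allows the following singularities.

| $G$ | $h$ | Singularities of $\Sigma$ |
|---|---|---|
| $SL_2$ | 2 | $A_k,\ D_k,\ E_6,\ E_7,\ E_8$ |
| $SL_3$ | 3 | $A_1,\ A_2,\ A_3,\ A_4$ |
| $SL_4,\ Sp_4,\ SL_5$ | 4, 4, 5 | nodes $A_1$ and cusps $A_2$ |
| all others | $\ge6$ | nodes |

For smooth curves, (a)–(c) are known from [La], [Fa], [BD], [Gi]. Parahoric structures are treated in [BKV] and families of smooth curves in [NY]. For $GL_N$ on nodal curves, flatness is proved in [BDP] and [DH]. Those papers also handle Gieseker compactifications, which we do not consider. Beyond nodes, the Hitchin map on a Gorenstein curve is set up in [BDD], and [CT] constructs commuting Hamiltonians on a class of singular rational curves. To our knowledge, formula (1) is new, and so are both directions of the criterion for singularities other than nodes.

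Section 3 proves (1) and reduces (a)–(c) to a local question. Section 4 treats nodes, cusps and the many-body systems. Section 5 settles all other singularities, and Section 6 concerns quantization.

## 2. Acknowledgements

The upper bound in (1) adapts Ginzburg's use of Borel reductions [Gi]. The relation between modality and conormal bundles goes back to Pyasetskii and Vinberg [Py], [V]. Lemma 2 is a version of Richardson's tangent space argument [Ri].

Three parts of the local classification come from earlier work. The cusp reduces to Kashin's theorem [Ka]. Finiteness for $SL_2$ follows from Greuel–Knörrer [GK]. For $SL_N$ and $A_{2j-1}$, the problem is the double coset problem of Onn–Prasad–Vaserstein [OPV], whose matrices also suggested our treatment of $A_6$. Section 6 uses the construction of Beilinson and Drinfeld [BD].

## 3. Construction of the systems

Write $T\subset B$ for a maximal torus and $\mathfrak n\subset\mathfrak b$ for the nilradical. We identify $\mathfrak g^*$ with $\mathfrak g$. Dimensions are dimensions of stacks, and $m=\sum_x m_G(x)$.

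### 3.1. The Hitchin map

Let $\mathcal M$ be the stack of pairs $(E,\phi)$, where $E$ is a $G$-bundle on $\Sigma$ and $\phi\in H^0(\operatorname{ad}E\otimes L)$. The basic invariants $I_1,\dots,I_r$, of degrees $d_i\geq2$, define
$$\operatorname{Hit}:\mathcal M\to\mathcal A=\bigoplus_i H^0(\Sigma,L^{d_i}).$$
Its components Poisson commute by the usual reduction argument [H], [N], [Ma]. Among them are the $rs$ Casimirs $I_i(\operatorname{Res}_a\phi)$, $a\in S$.

For $d\geq2$, duality and ampleness give $H^1(L^d)=H^1(L^d(-S))=0$. Hence $\dim\mathcal A=n+rs$, and the subspace $\mathcal A_0$ of sections vanishing on $S$ has dimension $n$.

The stack $\operatorname{Bun}_G(\Sigma)$ is smooth, and locally on it $R\Gamma(\operatorname{ad}E\otimes L)$ is a two-term complex of vector bundles. So $\mathcal M$ is locally the zero locus of a section of a vector bundle on a smooth stack. Its expected dimension is $\deg L\cdot\dim G=2n+rs$. The flatness criterion for a Cohen–Macaulay source over a smooth base gives:

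$(*)$ *At a point where the fibre of $\operatorname{Hit}$ has dimension at most $n$, the stack $\mathcal M$ is a local complete intersection of dimension $2n+rs$, and $\operatorname{Hit}$ is flat.*

**Lemma 1.** *Over a dense open subset of $\mathcal A$, the stack $\mathcal M$ is smooth of dimension $2n+rs$.*

*Proof.* Let $p$ be a smooth point and $d\ge2$. The bundle $L^{1-d}(p-S)$ has degree at most zero on the component through $p$, and negative degree on the others. If $\Sigma$ is irreducible its degree is negative, because $\deg\omega_\Sigma$ is even. In both cases it has no sections, so $H^1(L^d(-p))=0$ and evaluation of $\mathcal A$ at $p$ is onto. Therefore, over a dense open subset of $\mathcal A$, the field $\phi$ is generically regular semisimple on every component.

Deformations of $(E,\phi)$ are governed by the complex $\operatorname{ad}E\to\operatorname{ad}E\otimes L$. The obstruction space is dual to the space of $\psi\in H^0(\operatorname{ad}E(-S))$ with $[\psi,\phi]=0$. Such a $\psi$ is generically semisimple and has constant invariants. It therefore takes all its values in one closed orbit.

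If $\psi\ne0$, then $\psi$ vanishes nowhere, so $S=\emptyset$ and $g\ge2$. Also $\psi$ reduces $(E,\phi)$ to a proper Levi subgroup $G'$. The Hitchin base of $G'$ has dimension
$$(g-1)\dim G'+\dim Z(G')<(g-1)\dim G,$$
since $\dim G-\dim G'\ge2\dim Z(G')>0$. Removing from $\mathcal A$ the closures of the images of these finitely many bases proves the lemma. ∎

### 3.2. Bundles over singular curves

Let $\pi:C\to\Sigma$ be the normalization. Let $D\subset\Sigma$ and $\tilde D\subset C$ be the conductor subschemes, and put $\Delta=\tilde D+S$. For a finite scheme $D$, we write $G(D)$ for the algebraic group of maps $D\to G$, and similarly for $G/B$.

A bundle on $\Sigma$ consists of a bundle on $C$, a bundle on $D$, and an identification over $\tilde D$ [Fe]. Let $\mathcal P$ be the smooth stack of $G$-bundles on $C$ trivialized on $\Delta$. Then
$$\mathcal B=\mathcal P/H,\qquad H=G(D)\times B^S,$$
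is the stack of bundles on $\Sigma$ with Borel reductions at $S$. It has dimension $n$.

A covector on $\mathcal P$ is a section $\phi$ of $\operatorname{ad}E\otimes\omega_C(\Delta)$. The moment map $\mu$ of $G(\Delta)$ takes $\phi$ to its polar part. By Rosenlicht's description of $\omega_\Sigma$, the condition $\mu(\phi)\perp\operatorname{Lie}H$ says that $\phi$ is an $L$-valued Higgs field on $\Sigma$ whose residues at $S$ lie in the chosen nilradicals. These fields form $T^*\mathcal B$.

The global nilpotent cone $\Lambda$ is the zero fibre of $T^*\mathcal B\to\mathcal A_0$. It is cut out by $n$ equations, and $T^*\mathcal B$ has local dimension at least $2n$. So $\Lambda$ has local dimension at least $n$ everywhere. Forgetting the reductions at $S$ gives a representable surjection $\Lambda\to\mathcal N$.

Finally, put
$$F=(G/B)(\Delta)=F'\times(G/B)^S,\qquad F'=(G/B)(\tilde D).$$
The modality of $H$ on $F$ is $\max_k(\dim F_k-k)$, where $F_k$ is the union of the $k$-dimensional orbits. Modality is additive in products, and it vanishes exactly when the number of orbits is finite. By the Bruhat decomposition the marked points contribute nothing, so this modality equals $m$.

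### 3.3. The nilpotent cone

**Proposition 1.** *We have $\dim\mathcal N=\dim\Lambda=n+m$. If $m=0$, then $\Lambda$ is Lagrangian.*

*Proof.* Let $\mathcal Y$ classify points of $\mathcal P$ together with a $B$-reduction on $C$. Restriction to $\Delta$ gives a $G(\Delta)$-equivariant map from $\mathcal Y$ to the homogeneous space $F$. Its fibre $\mathcal Y_q$ is isomorphic to the stack of $B$-bundles trivialized on $\Delta$. Thus $\mathcal Y_q$ is smooth, with tangent space $H^1(\mathfrak b_E(-\Delta))$ and local dimension $-\chi(\mathfrak b_E(-\Delta))$.

By Serre duality, a covector $\phi$ annihilates the image of this tangent space exactly when
$$\phi\in H^0(C,\mathfrak n_E\otimes\omega_C(\Delta)).\tag{2}$$
Every nilpotent $\phi$ satisfies (2) for some reduction. Indeed, a suitable reduction exists at the generic points of $C$ [Gi], and it extends because $G/B$ is projective.

*Upper bound.* We use the following fact ([Gi]; [NY, §2]). For a finite type morphism of smooth stacks, the covectors on the target that annihilate the image of some tangent space form an isotropic set.

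Apply it to $H\times\mathcal Y_q\to\mathcal P$, one degree of the reduction at a time. We obtain a countable union $\Lambda_q\subset T^*\mathcal P$ of isotropic constructible sets. It consists of the $\phi$ that have $\mu(\phi)\perp\operatorname{Lie}H$ and satisfy (2) for a reduction whose restriction to $\Delta$ lies in $Hq$. The preimage of $\Lambda$ in $T^*\mathcal P$ is therefore $\bigcup_q\Lambda_q$.

It suffices to let $q$ run through finitely many subvarieties of $F$, each of dimension at most $m$, which together meet every orbit. Each $\Lambda_q$ has dimension at most $\dim\mathcal P$. Since $\mathbb C$ is uncountable, the union has dimension at most $\dim\mathcal P+m$. Dividing by $H$ gives
$$\dim\mathcal N\le\dim\Lambda\le n+m .$$
If $m=0$, finitely many $q$ suffice. Then $\Lambda$ is isotropic, and hence Lagrangian.

*Lower bound.* Let $\mathcal I$ be the stack of pairs $(y,\phi)$ with $y\in\mathcal Y$ and $\phi$ as in (2). As in §3.1, it is locally the zero locus of a section of a vector bundle on a smooth stack. Each of its components has dimension at least
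$$\dim F-\chi(\mathfrak b_E(-\Delta))+\chi(\mathfrak n_E\otimes\omega_C(\Delta))=\dim F+\dim\mathcal P .$$
The equality holds because $\mathfrak n_E\otimes\omega_C(\Delta)$ is Serre dual to $(\mathfrak g/\mathfrak b)_E(-\Delta)$.

By (2), $\mu(\phi)$ annihilates the Lie algebra of the stabilizer of $q$ in $G(\Delta)$. We thus have a morphism
$$\kappa:\mathcal I\to T^*F,\qquad (y,\phi)\mapsto(q,\mu(\phi)).$$

Choose an irreducible, locally closed, $G(D)$-stable subset $V\subset F'$ in which all orbits have codimension $m$. Let $Z'\subset T^*F'$ be the closure of the union of the conormal bundles of these orbits. It is irreducible of dimension $\dim F'+m$. Put
$$Z=Z'\times\big(T^*_{B}(G/B)\big)^S .$$
Then $Z$ is $H$-stable, annihilates $\operatorname{Lie}H$, and has codimension $\dim F-m$ in the smooth variety $T^*F$. Hence $\kappa^{-1}(Z)$ has dimension at least $\dim\mathcal P+m$ at each of its points.

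We now exhibit a suitable point. First, the closure of every orbit in $F'$ contains the constant flag $q_0=B$. To see this, work at one singular point at a time. A general constant element of $G$ moves the flags on all branches into the big cell, and a regular cocharacter then contracts them to $q_0$. Consequently $(q_0,0)\in Z'$.

Next, take a line bundle $M$ on $\Sigma$ and a section $\eta$ of $\pi^*M^2\otimes\omega_C(S)$ that is nonzero on every component. Let $E_0$ be induced from the $T$-bundle $2\rho^\vee(M)$, and let
$$\phi_0=\eta\sum_i e_{\alpha_i},\tag{3}$$
where the $\alpha_i$ are the simple roots. The field $\phi_0$ has no pole on $\tilde D$. With the standard reduction and a trivialization of $M$ on $D\cup S$, it defines a point of $\kappa^{-1}(Z)$.

Near this point $\phi$ is generically regular nilpotent on every component. A regular nilpotent element lies in a unique Borel subalgebra, so $\phi$ determines the reduction on $C$. By the choice of $Z$ it also determines the reductions at $S$. The representable map $\kappa^{-1}(Z)/H\to\mathcal N$ is therefore injective on this open set. Hence $\mathcal N$ has dimension at least $n+m$ at $(E_0,\phi_0)$. ∎

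*Remark.* If every rational component of $C$ carries at least two marked points, we may take $M$ trivial. The full excess $m$ then occurs over the trivial bundle, so discarding unstable bundles does not remove it.

### 3.4. Integrability and flatness

**Proposition 2.** *The map $\operatorname{Hit}$ is surjective, and its very general fibre is smooth of dimension $n$. Each of (a), (b), (c) is equivalent to $m=0$.*

*Proof.* In (3), take $M$ sufficiently ample. This time choose $\eta\in H^0(\Sigma,M^2\otimes L)$ nonzero on every component and at every singular point. Nearby nilpotent fields are regular at the singular points, so their Borel reductions are defined on $\Sigma$ itself near those points. The corresponding $q$ lie in $G(D)q_0\times(G/B)^S$, which consists of finitely many $H$-orbits.

The upper bound argument now shows that $\mathcal N$ has local dimension at most $n$ here. By $(*)$, the image of $\operatorname{Hit}$ contains a neighbourhood of $0$. By scaling $\phi$, the image is all of $\mathcal A$. Lemma 1 and generic smoothness give the statement about very general fibres.

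Suppose $m=0$. Then (c) holds by Proposition 1. Scaling $(E,\phi)$ to $(E,0)$ and using semicontinuity, we see that all fibres have dimension at most $n$. Now $(*)$ gives (a) and (b).

Conversely, (b) and (c) each force $m=0$ by Proposition 1. If (a) holds, every component of $\mathcal M$ dominates $\mathcal A$. By Lemma 1, $\mathcal M$ then has pure dimension $2n+rs$, and flatness gives (b). ∎

The conclusion extends to a flat family of marked curves with $m=0$. The local equations of $\mathcal M$ form a regular sequence on each fibre, so the relative stack is flat over the base. The relative Hitchin map is then flat by the fibrewise criterion. In this sense the system on $\Sigma$ is a flat limit of Hitchin systems on smooth curves.

## 4. Gaudin and spin Calogero–Moser systems

### 4.1. Nodes: elliptic and trigonometric models

At a node, the action defining $m_G$ is that of $G$ on $G/B\times G/B$. It has finitely many orbits. So the Hitchin map is flat on all nodal curves, for every $G$. This covers the rational and elliptic Gaudin models and the elliptic and trigonometric spin Calogero–Moser systems of [N].

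### 4.2. Cusps: rational models

At a cusp, $R=\mathbb C[[t^2,t^3]]$, and the action is that of $G$ on the tangent bundle of $G/B$. Its orbits correspond to those of $B$ on $\mathfrak g/\mathfrak b=\mathfrak n^*$.

A linear action has finitely many orbits if and only if its dual does [Py]. By Kashin's theorem [Ka], $B$ has finitely many orbits on $\mathfrak n$ exactly for $SL_2,\dots,SL_5$ and $Sp_4$. These are the groups with $h\le5$. Thus
$$m_G(\text{cusp})=0\iff h\le5.\tag{4}$$

Let $\Sigma$ be the cuspidal cubic, with coordinate $u$, cusp at $u=\infty$, and marked points $u_1,\dots,u_s$. A bundle with trivial pullback to $\mathbb P^1$ is given by a gluing element $1+X/u$, with $X\in\mathfrak g$. The Higgs fields are
$$\phi=\Big(P+\sum_a\frac{p_a}{u-u_a}\Big)du,\qquad [X,P]+\sum_ap_a=0 .$$
Eliminating $p_s$ identifies this open substack of $\mathcal M$ with $\mathfrak g^{s+1}/G$. The Hamiltonians are $s\dim B$ polynomials on $\mathfrak g^{s+1}$.

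For $G=SL_N$, $s=1$, $p=p_1$ and $X=\operatorname{diag}(z_i)$, one of them is the rational spin Calogero–Moser Hamiltonian
$$\tfrac12\operatorname{Tr}P^2=\tfrac12\sum_iP_{ii}^2-\sum_{i<j}\frac{p_{ij}p_{ji}}{(z_i-z_j)^2}.$$

**Proposition 3.** *Suppose that $s\ge2$, or that $s=1$ and $G=SL_N$. These polynomials form a regular sequence if and only if $h\le5$.*

*Proof.* For $h\le5$, use (4) and Proposition 2. For $h\ge6$ and $s\ge2$, the Remark in §3.3 shows that the zero set has excess dimension.

It remains to treat $s=1$ and $N\ge6$. By scaling $P$ and semicontinuity, it suffices to find a level set in $\mathfrak g^2$ of dimension greater than $\dim G+\nu$.

First let $N=6$. Choose an irreducible, locally closed, $B$-stable subset $V\subset\mathfrak n$ whose orbits have constant positive codimension in $V$. Put
$$W=\{(X,P)\in\mathfrak g\times V:\ [X,P]\in\mathfrak n\}.$$
The condition means $X\perp[\mathfrak b,P]$. So $W$ is a vector bundle over $V$, and $\dim W>\dim G$. The natural map $G\times^BW\to\mathfrak g^2$ lands in a single level set. It is enough to show that it is generically finite onto its image.

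Suppose that, for some simple root $\alpha$, the $\alpha$-components of both $P$ and $[X,P]$ vanish on $W$. The first condition puts $V$ in the nilradical of the parabolic $Q_\alpha$ with Lie algebra $\mathfrak b+\mathbb Ce_{-\alpha}$. The second gives $[e_{-\alpha},P]\in[\mathfrak b,P]$, so $BP$ is open in $Q_\alpha P$ for every $P\in V$. Then $Q_\alpha$ has infinitely many orbits on its nilradical. This is impossible, because a parabolic subgroup of $GL_N$ with at most five blocks has finitely many such orbits [HR].

Therefore $P+z[X,P]$ is regular for general $(X,P)\in W$ and general $z$. A regular element lies in finitely many Borel subalgebras, which proves generic finiteness.

For $N>6$, take a traceless matrix $P_0=\operatorname{diag}(c,\dots,c,c_7,\dots,c_N)$ with $c,c_7,\dots,c_N$ distinct. Replace $V$ by $B\cdot(P_0+V)$, with $V$ placed in the first block. By the Jordan decomposition, the codimension of the orbits is unchanged. The new $W$ still maps to one level set. The pencil $P+z[X,P]$ is already generically regular when $X$ and $P-P_0$ lie in the first block. So the same count applies. ∎

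## 5. The general case: arbitrary singular points

To finish the proof of the Theorem, we show that $m_G(x)=0$ exactly for the entries of the table.

The table agrees with (d). For $h=2$, the surface $z^2=f$ is Du Val exactly when $f$ is of type $ADE$. For $h\geq3$, the curve must have multiplicity two, and $z^h=y^2-x^{k+1}$ is Du Val exactly when $\frac1h+\frac1{k+1}>\frac12$.

Let $K$ be the total ring of fractions of $R$. The group $G(R)$ contains the congruence subgroup of $G(\tilde R)$ of level $\mathfrak c$. So flags that are congruent modulo $\mathfrak c$ are equivalent, and we are counting the orbits of $G(R)$ on $(G/B)(\tilde R)=(G/B)(K)$. Call $R$ *finite* for $G$ if there are finitely many orbits, and *infinite* otherwise. Units of $R$ have roots of all orders, so we may replace $SL_N(R)$ by $GL_N(R)$.

### 5.1. The multiplicity

Let $\mathfrak m$ be the maximal ideal and $e=\dim\tilde R/\mathfrak m\tilde R$ the multiplicity. The group $G(R)$ acts through $G$ on $(G/B)(\tilde R/\mathfrak m\tilde R)$, which has dimension $e\nu=erh/2$. Since $\dim G=r(h+1)$, finiteness forces
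$$e\le2+2/h .$$
So $e\le3$ for $SL_2$, and $e=2$ for all other groups.

In either case $R$ is planar. Indeed, for general $x\in\mathfrak m$, the ring $R/x$ is Gorenstein of length $e\le3$, and hence is $\mathbb C[y]/y^e$.

### 5.2. The group $SL_2$

Send $(a:b)\in\mathbb P^1(K)$ to the fractional ideal $Ra+Rb$. Over a local ring, two surjections from $R^2$ onto the same module differ by an element of $GL_2(R)$. So the orbits inject into the set of isomorphism classes of rank one torsion-free modules. This set is finite for $ADE$ singularities [GK].

A plane singularity of multiplicity two is of type $A$. One of multiplicity three with at least two tangent lines is of type $D$. The remaining triple points have the form $y^3+a(x)y+b(x)=0$, and they are of type $E$ unless $x^4\mid a$ and $x^6\mid b$.

In that last case $y/x^2\in\tilde R$, so $G(R)$ acts on $\mathbb P^1(\tilde R/x^2)$ through $SL_2(\mathbb C[x]/x^2)$. Consider the three-dimensional space of points $z\in x\tilde R/x^2\tilde R$. An element carrying one such point to another acts on this space by $z\mapsto\lambda z+\lambda'x$, with constants $\lambda,\lambda'$. Each orbit therefore meets the space in dimension at most two, and $R$ is infinite.

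### 5.3. Double points in higher rank

Now let $h\ge3$, and let $R$ be of type $A_k$. The ring of $A_{k+2}$ is a subring of that of $A_k$ with the same normalization. So if $A_k$ is infinite, then so is $A_{k+2}$.

Section 4 settles $A_1$ and $A_2$. Three assertions remain:

- $A_3$ and $A_4$ are infinite for $h\geq4$;
- $A_3$ and $A_4$ are finite for $SL_3$;
- $A_5$ and $A_6$ are infinite for $SL_3$.

We realize $A_{2j}$ as $\mathbb C[[t^2,t^{2j+1}]]$, with conductor $(t^{2j})$. We realize $A_{2j-1}$ as the ring of pairs of power series that are congruent modulo $t^j$.

**The tacnode $A_3$.** Here $G\ltimes\mathfrak g$ acts on the tangent bundle of $G/B\times G/B$. The orbits over the $G$-orbit of $(B,wB)$ correspond to those of $B\cap wBw^{-1}$ on the normal space $\mathfrak g/(\mathfrak b+w\mathfrak b)$.

For $SL_3$, the case $w=1$ is finite by (4). For $w\ne1$ the normal space has at most two weights, which are linearly independent, so $T$ already has finitely many orbits.

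Let $h\ge4$. Colour the Dynkin diagram in two colours so that neighbours differ, and let $J$ be one colour class. If $r=2$, let $J$ consist of the short root. Take $w=\prod_{\beta\in J}s_\beta$. Then $\mathfrak b+w\mathfrak b$ is the parabolic subalgebra attached to $J$, and $B\cap wBw^{-1}=TU_J$, where $U_J$ is the corresponding unipotent radical.

In the parabolic grading, $\mathfrak g_{-1}$ is a submodule of the normal space, and $U_J$ acts on it trivially. Its dimension is
$$\sum_{\alpha\notin J}\ \prod_{\beta\in J}\big(1+|\langle\alpha,\beta^\vee\rangle|\big),$$
where $\alpha$ runs over simple roots. Each summand is at least twice the valence of $\alpha$, so the sum is at least $2(r-1)$. This exceeds $r$ when $r\ge3$. For $Sp_4$ and $G_2$ the sum is $3$ and $4$. In every case $\dim\mathfrak g_{-1}>\dim T$, so $A_3$ is infinite.

**$A_4$ for $h\ge4$, and $A_5$ for $SL_3$.**

**Lemma 2.** *Let an algebraic group $\Gamma$ act on a variety $Y$ with finitely many orbits, and let $\mathbb C^*$ act compatibly on both. Then any irreducible $Z\subset Y^{\mathbb C^*}$ has $\dim Z\le\dim(\operatorname{Lie}\Gamma)^{\mathbb C^*}$.*

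*Proof.* Some orbit contains a dense open subset of $Z$. At a point $z$ of this subset, the surjection $\operatorname{Lie}\Gamma\to T_z(\Gamma z)$ is $\mathbb C^*$-equivariant. The space $T_zZ$ lies in the weight zero part of its target. ∎

Take $Y=(G/B)(\mathbb C[t]/t^h)$. Let $\lambda\in\mathbb C^*$ act by $t\mapsto\lambda t$ together with $\operatorname{Ad}\rho^\vee(\lambda)$. The flags
$$\exp\Big(\sum_{\alpha>0}c_\alpha\,t^{\operatorname{ht}\alpha}e_{-\alpha}\Big)B$$
are fixed. They form a variety of dimension $\nu$, since all heights are less than $h$.

For $A_4$ and $h\geq4$, the group is $\Gamma=G(R/t^h\tilde R)$. The ring $R$ omits exactly the powers $t$ and $t^3$. So the weight zero part of $\operatorname{Lie}\Gamma$ has dimension $r+(\nu-r-\nu_3)$, where $\nu_3$ is the number of roots of height three. As $h\ge4$, we have $\nu_3>0$. By Lemma 2, $A_4$ is infinite.

For $A_5$ and $SL_3$, fix the flag on one branch. This leaves $\Gamma=B(\mathbb C[t]/t^3)$ acting on $Y$. The weight zero part is $\operatorname{Lie}T$, of dimension $2<3=\nu$. So $A_5$ is infinite.

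**$A_6$ for $SL_3$.** Let $\sigma(t)=-t$ on $A=\mathbb C[t]/t^6$. The acting group is $G(A)^\sigma$. So the $B(A)$-double coset of $\sigma(u)^{-1}u$ is an invariant of the orbit of $uB$. For $a\in\mathbb C$, take
$$u_a=1+t^3\xi_a,\qquad \xi_a=E_{21}+E_{32}+at^2E_{31}.$$
Then $\sigma(u_a)^{-1}u_a=1+2t^3\xi_a$.

Suppose $b(1+2t^3\xi_a)b'=1+2t^3\xi_{a'}$ with $b,b'\in B(A)$. Then $bb'\equiv1\pmod{t^3}$, and $b\xi_ab^{-1}$ agrees with $\xi_{a'}$ below the diagonal modulo $t^3$. The entries $(2,1)$ and $(3,2)$ give $b_{11}\equiv b_{22}\equiv b_{33}\pmod t$. The entry $(3,1)$ then gives $a=a'$. So $A_6$ is infinite.

**$A_4$ for $SL_3$.** Here $R=\mathbb C[[t^2,t^5]]$ and $\mathfrak c=(t^4)$. Put $O=\mathbb C[[t^2]]$. A flag consists of a primitive column $v$ and a primitive row $\ell$ over $\mathbb C[[t]]$, each up to a unit, with $\ell v=0$.

Permute and rescale the coordinates so that $v_1=1$. Subtract the even parts of $v_2$ and $v_3$, and apply $GL_2(O)$ to their odd parts. Since $t^j\in R$ for $j\ge5$, we arrive at
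$$v=(1,\tau,0)^{\mathsf T},\qquad \tau\in\{0,t,t^3\},\qquad \ell=(-\tau u,\,u,\,w).$$
If $\tau=0$, the group $GL_2(R)$ acts on $(u:w)$ with finitely many orbits, by §5.2.

Otherwise put $O'=O+\tau O$. The matrices
$$\begin{pmatrix}a&b&c_1\\ b\tau^2&a&c_2\\0&0&1\end{pmatrix},\qquad a\in O^\times,\quad b,c_1,c_2\in O,$$
preserve the line of $v$. Multiplying $\ell$ on the right, they send $(u,w)$ to $\big((a-b\tau)u,\ w+(c_2-c_1\tau)u\big)$. So $z=w/u$ may be translated by any element of $O'$ and multiplied by any unit of $O'$. If $z$ has a pole of order at least four, the flag is congruent modulo $\mathfrak c$ to the one with $z=\infty$.

If $\tau=t$, then $O'=\mathbb C[[t]]$, and $z$ reduces to one of $0,t^{-1},t^{-2},t^{-3},\infty$.

If $\tau=t^3$, then $O'=\mathbb C[[t^2,t^3]]$. A regular $z$ reduces to $0$ or $t$. If $z$ has a pole of order $j\le3$, we may assume $w=1$ and $u=t^j+ct^{j+1}$ with $c\in\mathbb C$. The parameter $c$ is removed as follows.

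- For $j=1$, we have $z+c\in t^{-1}O'^\times$.
- For $j=3$, the term $ct^4$ vanishes modulo $\mathfrak c$.
- For $j=2$, the matrix $1-t^2E_{32}$ fixes $v$ modulo $\mathfrak c$ and replaces $u$ by $ct^3$. This gives the case $j=3$ or $z=\infty$.

So $A_4$ is finite for $SL_3$. Together with Propositions 1 and 2, this proves the Theorem. ∎

## 6. Applications to quantization

Attach an integral weight to each marked point. Let $\mathcal L$ be the tensor product of the corresponding line bundles on $\mathcal B$ with the pullback of the square root of the canonical bundle of $\operatorname{Bun}_G(C)$.

**Proposition 4.** *There are commuting differential operators $\hat H_1,\dots,\hat H_n$ on $\mathcal L$ whose symbols are linear coordinates on $\mathcal A_0$. If (d) holds, then for every $c\in\mathbb C^n$ the equations*
$$\hat H_k\Psi=c_k\Psi,\qquad k=1,\dots,n,$$
*define a nonzero holonomic twisted $\mathcal D$-module. Its characteristic cycle is that of the scheme-theoretic nilpotent cone, independently of $c$.*

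*Proof.* Choose an unmarked smooth point on each component of $\Sigma$. The loop algebras at these points act, by regluing, on bundles trivialized on the formal discs. This action is compatible with pullback to $C$ and leaves the flags at $S$ unchanged. It therefore lifts to $\mathcal L$ at the critical level, as it does on $\operatorname{Bun}_G(C)$.

By [BD, §§1–2], the $G[[t]]$-invariant vectors of the vacuum modules then give differential operators on $\mathcal L$. By the Feigin–Frenkel theorem [FF], these invariants form a commutative algebra, and its symbols include all Taylor coefficients of the $I_i(\phi)$. The Taylor coefficients at the chosen points span $\mathcal A_0^*$. Choosing a basis among them gives the $\hat H_k$.

Assume (d), and take a smooth chart $U\to\mathcal B$ of relative dimension $d$. Locally the module is defined by $d$ first order equations along the fibres and by the $n$ operators $\hat H_k-c_k$. Their symbols cut out the preimage of $\Lambda$ in $T^*U$, which has codimension $d+n$ by the Theorem. These homogeneous symbols therefore form a regular sequence.

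It follows that the Spencer complex of the first $d$ equations has an associated graded complex that is exact outside degree zero. The same then holds for the Koszul complex of the commuting operators $\hat H_k-c_k$ on the resulting quotient. As in [BD, §5.1], the associated graded of our module is thus the structure sheaf of the preimage of $\Lambda$. This preimage is nonempty and Lagrangian. ∎

When (d) fails, the symbols cut out a set that is too large for this argument. We do not know whether the quantum equations can still be holonomic in that case.
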